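\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bbt}{\mathbb{T}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbf}{\mathbb{F}}
\newcommand{\bbe}{\mathbb{E}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{Behrend's exponent is optimal for low-frequency sets in tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a set of measure $\alpha$ in a torus of any dimension has three-term progression density at least $\exp(-O(\log^2(2/\alpha)))$, provided that a small proportion of its Fourier mass lies at frequencies of length $\alpha^{-O(1)}$. This matches Behrend's example, and implies that the usual torus construction cannot improve his exponent $1/2$. We also disprove a conjecture of Bloom and Sisask on large spectra.
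\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we prove a form of Roth's theorem with a bound of Behrend's shape, for a class of subsets of the torus $\bbt^d=(\bbr/\bbz)^d$. For measurable $A\subset\bbt^d$ let
\[T(A)=\int_{\bbt^d}\int_{\bbt^d}1_A(x)1_A(x+u)1_A(x+2u)\,\mathrm{d}x\,\mathrm{d}u.\]
For $\beta\in(0,1]$ let $K(\beta)$ be the least $K\geq 1$ such that every subset of $\{0,\ldots,K-1\}$ with at least $\beta K/4$ elements contains a non-trivial three-term progression.

\begin{theorem}\label{main}
Let $A\subset\bbt^d$ have measure $\alpha>0$. Suppose that $M\geq1$ and $\beta\in(0,1]$ satisfy
\begin{equation}\label{hyp}
\sum_{\substack{\xi\in\bbz^d\\ \abs{\xi}\leq M}}\abs{\widehat{1_A}(\xi)}^2\geq\beta\alpha,
\end{equation}
where $\abs{\xi}$ is the Euclidean length. Then, with $K=K(\beta)$,
\[T(A)\geq(\alpha/K^3)^{40\log(2KM)}.\]
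In particular, if $M\leq(2/\alpha)^{C}$ and $\log(2/\beta)\leq C\log(2/\alpha)^{1/7}$, then
\[T(A)\geq\exp\big(-O_C(\log^2(2/\alpha))\big).\]
\end{theorem}

The sum of $\abs{\widehat{1_A}}^2$ over all frequencies is $\alpha$, so \eqref{hyp} constrains only a proportion $\beta$ of the Fourier mass. The rest may lie anywhere. The bound does not depend on $d$, and the last estimate is sharp up to the implied constant (Proposition~\ref{sharp}).

Let $r(N)$ be the largest density of a subset of $\{1,\ldots,N\}$ without non-trivial three-term progressions. Behrend \cite{Be} proved that $r(N)\geq\exp(-O(\sqrt{\log N}))$. The lower-order terms were improved in \cite{El,GW}, and the constant by Elsholtz, Hunter, Proske and Sauermann \cite{EHPS}; see also \cite{ER}. In the other direction, Bloom and Sisask \cite{BS} proved that $r(N)\ll(\log N)^{-1-c}$. They conjectured a bound $\exp(-c'(\log N)^c)$ and raised the possibility that $c=1/2$ is the truth. Kelley and Meka \cite{KM} obtained $c=1/12$, Bloom and Sisask \cite{BS2} obtained $c=1/9$, and Raghavan \cite[Theorem 1.4]{Ra} proved
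\begin{equation}\label{rag}
r(N)\leq\exp\big(-(\log N)^{1/6-o(1)}\big).
\end{equation}
Bounds of this shape, with some positive exponent, are now available for progressions of every length \cite{OA}.

We fall short of deciding whether $c=1/2$, and we do not improve \eqref{rag} for arbitrary sets of integers. What Theorem~\ref{main} settles is the reach of the standard construction. As formulated by Green and Wolf \cite{GW}, this fixes a set $A\subset\bbt^d$ and takes
\[A_{x,\theta}=\{1\leq n\leq N: x+n\theta\in A\}\]
for random $x,\theta\in\bbt^d$. Say that $A$ has \emph{complexity at most $s$}, where $s\geq1$, if the restriction of $1_A$ to each axis-parallel circle has at most $s$ discontinuities. A set described inside $[0,1)^d$ by $k$ polynomial inequalities of degree at most $D$ has complexity at most $kD+1$.

\begin{corollary}\label{relative}
Let $B\subset\bbt^d$ have complexity at most $s$, and let $A\subset B$ be any measurable set of measure $\alpha\geq\beta\mu(B)>0$. Then, with $\ell=\log(2/\beta)^7$,
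\[\log\frac{1}{T(A)}\ll\big(\log(2/\alpha)+\ell\big)\big(\log(2ds/\alpha)+\ell\big).\]
\end{corollary}

\begin{corollary}\label{integers}
There is an absolute constant $c>0$ such that the following holds for all large $N$. Let $A\subset\bbt^d$ have complexity at most $s$, where $d,s\leq\exp(\sqrt{\log N})$. If
\[\mu(A)\geq\exp(-c\sqrt{\log N}),\]
then $A_{x,\theta}$ contains a non-trivial three-term progression for all $(x,\theta)$ outside a set of measure at most $N^{-1/7}$.
\end{corollary}

Thus neither a higher dimension nor a more elaborate replacement for the sphere, within these very wide limits, can improve Behrend's exponent. When $d=O(\sqrt{\log N})$ one can see this by counting progressions of small common difference. That argument loses a factor exponential in $d$, and the content of the theorem is the removal of this loss.

The main input is the polynomial method of Croot, Lev and Pach \cite{CLP} and Ellenberg and Gijswijt \cite{EG}. The closest earlier result is the polynomial counting theorem in $\bbf_p^n$ of Fox and Lov\'asz \cite{FL}. The product constructions of \cite{EHPS} also yield progression-free subsets of $\bbf_p^n$, so \cite{EG} already limits that particular scheme. Here we assume no product structure, and $1_A$ need not be close to a smooth function. Transference of progression counts between the circle and cyclic groups was studied by Candela and Sisask \cite{CS}.

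Bloom and Sisask also suggested a route to better bounds through the structure of large spectra. Let $A$ have density $\alpha$ in a finite abelian group, let $\eta\in[\alpha,1]$, and let $\Delta=\Delta_\eta(A)=\{\gamma:\abs{\widehat{1_A}(\gamma)}\geq\eta\alpha\}$. They conjectured \cite[Conjectures 13.2 and 13.4]{BS} that there are $X,H\subset\Delta$ for which both
\[\frac{\abs{X}\abs{H}}{\eta^2\abs{\Delta}^2}\qquad\text{and}\qquad\frac{E(X,H)}{\abs{X}\abs{H}^2}\]
are at least $\log(4/\alpha)^{-O(1)}$. Here $E(X,H)$ counts the solutions of $x+h=x'+h'$ with $x,x'\in X$ and $h,h'\in H$. We show that this fails by a power of $\alpha$.

\begin{theorem}\label{spectra}
There are sets $A\subset\bbf_2^n$ of arbitrarily small density $\alpha$, and $\eta\in[\alpha,1]$, such that all non-empty $X,H\subset\Delta=\Delta_\eta(A)$ satisfy
\[\frac{\abs{X}\abs{H}}{\eta^2\abs{\Delta}^2}\cdot\frac{E(X,H)}{\abs{X}\abs{H}^2}\leq3\alpha^{1/191}.\]
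The same is true with $\bbz/N\bbz$ in place of $\bbf_2^n$.
\end{theorem}

Section~\ref{s:notation} fixes notation and Section~\ref{s:sketch} outlines the argument. Theorem~\ref{main} is proved in Sections~\ref{s:torsion}--\ref{s:conclude}, its corollaries in Section~\ref{s:integers}, and Theorem~\ref{spectra} in Section~\ref{s:spectra}. Section~\ref{s:remarks} describes what is missing for arbitrary sets.

\section{Basic notation}\label{s:notation}

We write $\mu$ for Haar probability measure on a torus, $e(t)=e^{2\pi it}$, and
\[\widehat f(\xi)=\int f(x)e(-\xi\cdot x)\,\mathrm{d}x.\]
On finite groups, Fourier coefficients and $L^q$ norms are defined using averages. Logarithms are natural, and implied constants are absolute unless a subscript indicates otherwise. Vectors in $\bbr^d$ act on $\bbt^d$ by translation.

For $A\subset\bbt^d$ and $v\in\bbr^d$ put
\[A_v=A\cap(A-v)\cap(A-2v).\]
The density of \emph{short} progressions at scale $\rho>0$ is
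\[T_\rho(A)=\bbe_{v\in[-\rho,\rho]^d}\,\mu(A_v).\]
For a prime $p$, the $p$-torsion subgroup of $\bbt^d$ is $H_p=(p^{-1}\bbz/\bbz)^d$.

We need three facts about $K=K(\beta)$:
\begin{equation}\label{kfacts}
K\geq3,\qquad\beta>8/K,\qquad\log K\ll\log(2/\beta)^7.
\end{equation}
The first two hold because a set with at most two elements has no non-trivial progression. The third follows from \eqref{rag}.

\section{Sketch of the proof}\label{s:sketch}

Hypothesis \eqref{hyp} says that $A$ is correlated with its small translates. It follows that $A$ has density about $\beta$ on many progressions $x,x+u,\ldots,x+(K-1)u$, where $u$ is a random vector with coordinates of size about $1/KM$. Roth's theorem, applied along each of these, produces many short progressions in $A$. Their differences fill a set of measure exponentially small in $d$, so they contribute almost nothing to $T(A)$.

To reach all differences we write each one as $v+h$, with $v$ short and $h\in H_p$, where $p$ is about $KM$. We fix $v$ \emph{first}, and then look for progressions of difference $h$ in $A_v$. Each of these gives a progression of difference $v+h$ in $A$.

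The set $A_v$ may be very irregular. This causes no difficulty, because $H_p$ is an exact subgroup and a vector space over $\bbf_p$. The polynomial method applies to arbitrary subsets of its cosets, with a loss that depends on $p$ but not on $d$. The device of intersecting a set with its translates before treating the remaining directions also appears in work of H\k{a}z\l{}a, Holenstein and Mossel \cite{HHM} on product spaces.

\section{Progressions with torsion difference}\label{s:torsion}

Ellenberg and Gijswijt \cite[Theorem 4]{EG} proved the following for odd primes $p$. A subset of $\bbf_p^n$ without non-trivial three-term progressions has size at most three times the number of $a\in\{0,\ldots,p-1\}^n$ with $\sum a_i\leq(p-1)n/3$. By Hoeffding's inequality, such a set has density at most
\begin{equation}\label{eg}
3e^{-n/18}.
\end{equation}
The uniformity of \eqref{eg} in $p$ is essential here. We convert it into a count by the averaging argument of Varnavides \cite{Va}; compare \cite{FL}.

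\begin{lemma}\label{torsion}
Let $p$ be an odd prime and let $S\subset\bbt^d$ have measure $\sigma$. Then
\[\bbe_{h\in H_p}\int1_S(x)1_S(x+h)1_S(x+2h)\,\mathrm{d}x\geq(\sigma/6)^{40\log p}.\]
\end{lemma}

\begin{proof}
Denote the left-hand side by $\tau$. We may assume that $\sigma>0$. Let $n=\lfloor18\log(6/\sigma)\rfloor+1$, so that
\[3e^{-n/18}<\sigma/2\qquad\text{and}\qquad n\leq19\log(6/\sigma).\]
Choose $x\in\bbt^d$ and $h_1,\ldots,h_n\in H_p$ independently and uniformly. Since $ph_i=0$, the formula
\[\phi(a)=x+a_1h_1+\cdots+a_nh_n\]
defines an affine map from $\bbf_p^n$ to $\bbt^d$. It need not be injective.

The expected density of $\phi^{-1}(S)$ is $\sigma$, so with probability at least $\sigma/2$ this density is at least $\sigma/2$. In that event, \eqref{eg} supplies $a$ and $b\neq0$ such that $a,a+b,a+2b\in\phi^{-1}(S)$.

For fixed $a$ and $b\neq0$, the pair $(\phi(a),\sum b_ih_i)$ is uniform on $\bbt^d\times H_p$. This particular progression therefore lies in $\phi^{-1}(S)$ with probability $\tau$. The union bound gives $p^{2n}\tau\geq\sigma/2$. Hence
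\[\tau\geq(\sigma/2)(\sigma/6)^{38\log p},\]
which suffices since $\log p>1$.
\end{proof}

\section{From short progressions to all progressions}

The following inequality holds for every measurable set.

\begin{proposition}\label{localglobal}
Let $A\subset\bbt^d$ be measurable, let $p$ be an odd prime, and let $l\geq1$ be an integer. Then
\[T(A)\geq\big(T_{l/2p}(A)/6\big)^{40\log p}.\]
\end{proposition}

\begin{proof}
Let $v$ be uniform on $[-l/2p,l/2p]^d$, and let $h$ be uniform on $H_p$ and independent of $v$. The interval $[-l/2p,l/2p]$ consists of $l$ intervals of length $1/p$. The translates of each of these by $p^{-1}\bbz/\bbz$ tile the circle. Thus $v+h$ is uniform on $\bbt^d$, and
\[T(A)=\bbe_v\bbe_h\int1_A(x)1_A(x+h+v)1_A(x+2h+2v)\,\mathrm{d}x.\]
The integrand equals $1$ whenever $x$, $x+h$ and $x+2h$ all belong to $A_v$. Applying Lemma~\ref{torsion} for each $v$ gives
\[T(A)\geq\bbe_v\big(\mu(A_v)/6\big)^{40\log p}.\]
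The proposition now follows from Jensen's inequality.
\end{proof}

\section{Concluding the proof}\label{s:conclude}

It remains to obtain short progressions from \eqref{hyp}.

\begin{lemma}\label{short}
Under the hypotheses of Theorem~\ref{main}, let $p\geq KM$. There is an integer $l\geq1$ such that
\[T_{l/2p}(A)\geq8\alpha/K^3.\]
\end{lemma}

\begin{proof}
Let $x\in\bbt^d$ and $u\in[-1/2p,1/2p]^d$ be independent and uniform, and put
\[g(x,u)=\frac1K\sum_{j=0}^{K-1}1_A(x+ju).\]
Then $0\leq g\leq1$ and $\bbe g=\alpha$. By Parseval's identity,
\[\bbe g^2=\sum_\xi\abs{\widehat{1_A}(\xi)}^2\,\bbe_u\Big\lvert\frac1K\sum_{j=0}^{K-1}e(j\xi\cdot u)\Big\rvert^2.\]
For real $t$, the inequality $\cos y\geq1-y^2/2$ gives
\[\Big\lvert\frac1K\sum_{j=0}^{K-1}e(jt)\Big\rvert^2=\frac1{K^2}\sum_{j,j'}\cos\big(2\pi(j-j')t\big)\geq1-\frac{\pi^2K^2t^2}{3}.\]
The coordinates of $u$ are independent with mean zero, so $\bbe(\xi\cdot u)^2=\abs{\xi}^2/12p^2$. Each frequency with $\abs\xi\leq M$ therefore has weight at least $1-\pi^2/36>1/2$ in the formula for $\bbe g^2$. All other weights are non-negative, and so \eqref{hyp} implies
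\[\bbe g^2\geq\beta\alpha/2.\]
Since $g^2\leq(\beta/4)g+1_{g\geq\beta/4}$, we deduce using \eqref{kfacts} that
\[\bbp(g\geq\beta/4)\geq\beta\alpha/4\geq2\alpha/K.\]

When $g(x,u)\geq\beta/4$, the definition of $K$ shows that $\{0\leq j<K:x+ju\in A\}$ contains a progression $j,j+l,j+2l$ with $l\geq1$. There are at most $K^2/4$ possible pairs $(j,l)$. For one of them,
\[\bbp\big(x+ju,\ x+(j+l)u,\ x+(j+2l)u\in A\big)\geq8\alpha/K^3.\]
By translation invariance this probability is $\bbe_u\,\mu(A_{lu})=T_{l/2p}(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose a prime $p$ with $KM\leq p\leq2KM$. It is odd because $KM\geq3$. Lemma~\ref{short} and Proposition~\ref{localglobal} give
\[T(A)\geq(\alpha/K^3)^{40\log p}\geq(\alpha/K^3)^{40\log(2KM)}.\]
Under the additional assumptions, $\log M\ll_C\log(2/\alpha)$, and \eqref{kfacts} gives $\log K\ll_C\log(2/\alpha)$. The final assertion follows.
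\end{proof}

\section{From tori to the integers}\label{s:integers}

We first show that sets of low complexity have little Fourier mass at high frequencies.

\begin{lemma}\label{tail}
If $B\subset\bbt^d$ has complexity at most $s$ and $R\geq1$ is an integer, then
\[\sum_{\norm{\xi}_\infty>R}\abs{\widehat{1_B}(\xi)}^2\leq\frac{ds^2}{16R}.\]
\end{lemma}

\begin{proof}
Consider a $\{0,1\}$-valued function on $\bbt$ with at most $s$ discontinuities. Integration by parts bounds its $n$th Fourier coefficient by $s/2\pi\abs n$ for $n\neq0$. Its squared Fourier mass on $\abs n>R$ is therefore at most $s^2/2\pi^2R\leq s^2/16R$.

Apply this on each circle in the $i$th direction and integrate over the other coordinates. This bounds the contribution of the frequencies with $\abs{\xi_i}>R$ by $s^2/16R$. Now sum over $i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{relative}]
Let $R=\lceil ds^2/\alpha\rceil$, and let $P$ be the orthogonal projection onto frequencies with $\norm\xi_\infty\leq R$. By Lemma~\ref{tail}, $\norm{1_B-P1_B}_2^2\leq\alpha/16$. Hence
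\[\alpha=\langle1_A,1_B\rangle\leq\norm{P1_A}_2\,\mu(B)^{1/2}+\alpha/4.\]
It follows that
\[\norm{P1_A}_2^2\geq\frac{9\alpha^2}{16\mu(B)}\geq\frac{\beta\alpha}{2}.\]
Apply Theorem~\ref{main} with $M=R\sqrt d$ and with $\beta/2$ in place of $\beta$. By \eqref{kfacts} we have $\log K\ll\ell$, which gives the result.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{integers}]
Write $\tau=T(A)$. Corollary~\ref{relative} with $B=A$ and $\beta=1$ shows that $\tau\geq N^{-O(c)}$ for $c\leq1$ and large $N$. We choose $c$ so that $\tau\geq N^{-1/100}$, and use the second moment method.

Let $R=\lfloor N^{1/6}\rfloor$. We claim that there are $a_t,k_t\in\{1,\ldots,\lfloor N/3\rfloor\}$, for $1\leq t\leq R$, such that whenever $t\neq t'$ the equation
\begin{equation}\label{norel}
b_1(a_t-a_{t'})+b_2k_t-b_3k_{t'}=0
\end{equation}
has no non-zero integer solution with all $\abs{b_i}\leq R$. Indeed, choose the $a_t$ and $k_t$ independently and uniformly. Each of the at most $R^2(2R+1)^3$ forbidden equations holds with probability at most $1/\lfloor N/3\rfloor$. For large $N$ these probabilities sum to less than $1$.

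Put $\Phi(x,u)=1_A(x)1_A(x+u)1_A(x+2u)$. This is the indicator of a subset of $\bbt^{2d}$ of complexity at most $3s$. Decompose
\[\Phi=\tau+\Phi_0+\Phi_1,\]
where $\Phi_0$ consists of the non-zero frequencies of sup norm at most $R$. Then $\norm{\Phi_0}_2\leq1$, and Lemma~\ref{tail} gives $\norm{\Phi_1}_2^2\leq2ds^2/R$.

The maps $\psi_t(x,\theta)=(x+a_t\theta,k_t\theta)$ preserve Haar measure on $\bbt^{2d}$. Composition with $\psi_t$ sends the frequency $(\xi,\zeta)$ to $(\xi,a_t\xi+k_t\zeta)$. If $\Phi_0\circ\psi_t$ and $\Phi_0\circ\psi_{t'}$ shared a frequency for some $t\neq t'$, then one of the coordinates would give a non-zero solution of \eqref{norel}. These functions are therefore pairwise orthogonal.

Setting $Y=R^{-1}\sum_t\Phi\circ\psi_t$, we obtain
\[\norm{Y-\tau}_2\leq R^{-1/2}+\norm{\Phi_1}_2\leq3(ds^2/R)^{1/2}.\]
By Chebyshev's inequality,
\[\bbp(Y=0)\leq\frac{9ds^2}{R\tau^2}\leq N^{-1/6+1/50+o(1)}\leq N^{-1/7}.\]
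Finally, if $Y(x,\theta)>0$ then $a_t,a_t+k_t,a_t+2k_t\in A_{x,\theta}$ for some $t$.
\end{proof}

For completeness we include Behrend's example, in the continuous form used in \cite{GW}.

\begin{proposition}\label{sharp}
For every $d\geq1$ there is a set $A\subset\bbt^d$ of complexity at most $4$ such that
\[4^{-2d-1}/d\leq\mu(A)\leq4^{-d}\qquad\text{and}\qquad T(A)\leq2^{-d^2}.\]
\end{proposition}

\begin{proof}
Let $\delta=4^{-d-1}$. At most $d/\delta$ shells of the form $\{r\leq\abs y^2<r+\delta\}$ cover the cube $[-1/8,1/8]^d$. Let $A$ be the largest of their intersections with the cube, viewed as a subset of $\bbt^d$. It has the stated measure and complexity.

Lift a progression in $A$ to points $y_0,y_1,y_2$ of the cube. The vector $y_0+y_2-2y_1$ has integer coordinates of size at most $1/2$, so it vanishes. Therefore
\[2\abs{y_1-y_0}^2=\abs{y_0}^2+\abs{y_2}^2-2\abs{y_1}^2<2\delta.\]
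The common difference is thus confined to a set of measure at most $(2\sqrt\delta)^d=2^{-d^2}$.
\end{proof}

By Lemma~\ref{tail}, this set satisfies \eqref{hyp} with $\beta=1/2$ and $M=\alpha^{-O(1)}$. Since $d\asymp\log(2/\alpha)$, the last estimate of Theorem~\ref{main} is sharp. If $d=\lceil(3\log_2N)^{1/2}\rceil$, then $A_{x,\theta}$ is progression-free with probability at least $1-N^2T(A)\geq1-1/N$. Hence Corollary~\ref{integers} is also sharp, apart from the value of $c$.

\section{Spectra without structured pieces}\label{s:spectra}

Our examples are product sets whose spectra are Hamming balls. They are relatives of Ruzsa's niveau sets, which Green \cite{Gr} used to construct sets with prescribed spectra. Such a ball can be much larger than $\eta^{-2}$, while hypercontractivity forces all pairs of its subsets to have small energy.

We use Bonami's inequality \cite{Bo}. If the Fourier transform of $f:\bbf_2^n\to\mathbb C$ is supported on vectors of Hamming weight at most $k$, then
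\begin{equation}\label{bonami}
\norm f_4\leq3^{k/2}\norm f_2.
\end{equation}
For a set $X$ of characters let $f_X=\sum_{\gamma\in X}\gamma$. Orthogonality and the Cauchy--Schwarz inequality give
\begin{equation}\label{energy}
E(X,H)=\norm{f_Xf_H}_2^2\leq\norm{f_X}_4^2\norm{f_H}_4^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{spectra}]
If $E(X,H)\leq Q\abs X\abs H$ for all $X,H\subset\Delta$, then the product in the theorem is at most
\begin{equation}\label{product}
\frac{Q\abs X}{\eta^2\abs\Delta^2}\leq\frac{Q}{\eta^2\abs\Delta}.
\end{equation}
Let $j\geq1$ be an integer.

\smallskip
\emph{The group $\bbf_2^n$.} Let $m=729j$ and $B=\bbf_2^2\setminus\{(1,1)\}$. Take
\[A=B^m\subset\bbf_2^{2m}\qquad\text{and}\qquad\eta=3^{-j}.\]
The density $\alpha=(3/4)^m$ satisfies $\eta^{191}\leq\alpha\leq\eta$.

Every non-trivial Fourier coefficient of $1_B$ has modulus $1/4$. Thus $\abs{\widehat{1_A}(\gamma)}=3^{-w}\alpha$, where $w$ is the number of the $m$ blocks in which $\gamma$ is non-zero. The spectrum $\Delta$ consists of those $\gamma$ with $w\leq j$, and so
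\[\eta^2\abs\Delta\geq9^{-j}\,3^j\binom mj\geq243^j.\]
Every element of $\Delta$ has Hamming weight at most $2j$. By \eqref{bonami} and \eqref{energy} we may take $Q=81^j$. Then \eqref{product} is at most $3^{-j}=\eta\leq\alpha^{1/191}$.

\smallskip
\emph{The group $\bbz/N\bbz$.} Let $m=144j$, and let $N>5^m$ be sufficiently large in terms of $j$. For $\xi\in\bbz^m$ put
\[\lambda(\xi)=\sum_{i=0}^{m-1}\xi_i5^i\pmod N.\]
If $\norm\xi_\infty\leq4$ and $\lambda(\xi)=0$, then $\xi=0$. Hence $\lambda$ is injective on $\{-1,0,1\}^m$ and preserves the energy of any two subsets of it.

Consider the Riesz product
\[F(x)=\prod_{i=0}^{m-1}\big(1+\cos(2\pi5^ix/N)\big)=\sum_{\xi\in\{-1,0,1\}^m}2^{-w(\xi)}e(\lambda(\xi)x/N),\]
where $w(\xi)$ is the number of non-zero coordinates of $\xi$. Place each $x$ in $A$ independently with probability $2^{-m}F(x)$. By Hoeffding's inequality and the union bound, there is a choice of $A$ with $\widehat{1_A}=2^{-m}\widehat F+o(1)$ uniformly as $N\to\infty$.

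For this choice $\alpha=(1+o(1))2^{-m}$. With $\eta=\frac34\,2^{-j}\geq\alpha$ we have
\[\Delta=\{\lambda(\xi):\xi\in\{-1,0,1\}^m,\ w(\xi)\leq j\},\]
and therefore
\[\eta^2\abs\Delta\geq\tfrac12\,4^{-j}\,2^j\binom mj\geq\tfrac12\,72^j.\]

To bound energies we work on $\bbt^m$. Let $f$ have all its frequencies in $\{\xi\in\{-1,0,1\}^m:w(\xi)\leq j\}$. Write $f=\sum_Sf_S$, where $f_S$ collects the frequencies with support exactly $S$. Each $f_S$ has at most $2^j$ terms, so $\abs{f_S(y)}^2\leq2^j\norm{f_S}_2^2$ for all $y$. For $\epsilon\in\{0,1\}^m$,
\[f(y+\epsilon/2)=\sum_S(-1)^{\sum_{i\in S}\epsilon_i}f_S(y).\]
Apply \eqref{bonami} in the variable $\epsilon$ and integrate over $y$. This gives
\[\norm f_4^4\leq9^j\int\Big(\sum_S\abs{f_S(y)}^2\Big)^2\mathrm{d}y\leq36^j\norm f_2^4.\]
By \eqref{energy} we may take $Q=36^j$. Then \eqref{product} is at most
\[2^{1-j}\leq3\alpha^{1/144}\leq3\alpha^{1/191}.\]
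In both cases $\alpha\to0$ as $j\to\infty$.
\end{proof}

This argument does not contradict the weaker conjecture \cite[Conjecture 13.3]{BS} on low-dimensional subsets of spectra.

\section{Concluding remarks and conjectures}\label{s:remarks}

\subsection*{Arbitrary sets}
Let $S\subset\{1,\ldots,N\}$ be progression-free. The set
\[A=\{n/4N:n\in S\}+[0,1/10N]\subset\bbt\]
has measure $\abs S/10N$. Each of its progressions lies inside one of the intervals, so $T(A)\leq1/N$. A bound $T(A)\geq\exp(-O(\log^2(2/\alpha)))$ for all measurable sets would therefore prove that Behrend's exponent is optimal for $r(N)$.

Theorem~\ref{main} does not give this. For a general $S$, we can only guarantee \eqref{hyp} with a useful value of $\beta$ when $M$ is comparable to $N$, and then the conclusion says nothing. On the other hand, the zero frequency shows that \eqref{hyp} always holds with $M=1$ and $\beta=\alpha$. One way to state what is missing is thus as a better dependence on $\beta$.

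\begin{conjecture}
Under the hypotheses of Theorem~\ref{main},
\[\log\frac1{T(A)}\ll\log(2/\alpha)\log(2M/\beta).\]
\end{conjecture}

Theorem~\ref{main} proves this when $\log(2/\beta)^7\ll\min(\log(2/\alpha),\log2M)$. The case $M=1$, $\beta=\alpha$ would give $r(N)\ll\exp(-c\sqrt{\log N})$.

\end{document}
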